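\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}[section]
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\proofpart}[2]{\par\smallskip\noindent\emph{Part #1: #2}\par\nobreak\smallskip}

\begin{document}
\title{A Short Cardinality Analysis of\\ Mutually Uncorrelated Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is \emph{mutually uncorrelated} (\emph{MU}) if a proper prefix of a codeword never ends a codeword. The classical MU codes of Gilbert and Levenshtein depend on a run length $k$, and Levy and Yaakobi determined their asymptotic cardinality under the best choice of $k$. We give a short, self-contained proof of this theorem. The proof rests on one observation. In the textbook recurrence for the fraction of vectors with no $k$ consecutive zeros, the step that gives an upper bound also gives a matching lower bound, once a small constant is added to the sequence. No capacity estimate, characteristic root, or Poisson approximation is needed. The argument also bounds the relative error by $\cO((\log n)/n)$, where $n$ is the code length.
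\end{abstract}

\begin{IEEEkeywords}
Mutually uncorrelated codes, non-overlapping codes, run length limited constraint, longest run.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}
In a \emph{mutually uncorrelated} (\emph{MU}) code, two occurrences of codewords in a stream of symbols cannot overlap. This property allows a receiver to regain synchronization~\cite{G60,L64}. It also makes the codewords suitable as addresses of data blocks in DNA storage~\cite{Y15}.

The standard MU code of length $n$ over $q$ symbols opens every codeword with $k$ zeros and forbids such a run elsewhere. A large $k$ spends many symbols on the prefix, whereas a small $k$ makes the constraint expensive. Levy and Yaakobi resolved this trade-off in the main theorem of their cardinality analysis~\cite[Th.~IV.4]{LY}. They showed that the best $k$ gives asymptotically $q^n/n$ codewords times an explicit periodic function of $\log_q n$, whose maximum is $\frac{q-1}{eq}$. In a companion theorem~\cite[Th.~III.7]{LY} they counted the vectors with no zeros run of length $\lceil\log_q n\rceil+z$, for a fixed integer $z$. Their proofs compare these counts with the capacity of the constraint. They use nine auxiliary statements and a capacity estimate from~\cite{J17}.

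We derive both theorems, with an error term, from a single lemma that is proved by a one-step induction. The upper bound of the lemma is known. Our point is that the same induction supplies a lower bound with the same exponential rate, at the price of a small additive loss. This loss is harmless, because a lower bound on a maximum is needed only near the best $k$.

Section~\ref{sec:defs} fixes the notation and describes earlier approaches. Section~\ref{sec:RLL} contains the lemma and the companion theorem. The main theorem is proved in Section~\ref{sec:MU}, and Section~\ref{sec:conc} compares the proof with the original one.

\section{Definitions, Preliminaries, and Related Work}\label{sec:defs}
Let $q\ge2$ be a fixed integer and let $\Sigma_q=\{0,1,\ldots,q-1\}$. Juxtaposition stands for concatenation, $0^k$ is the vector of $k$ zeros, and $\log$ means $\log_2$. We write $f(n)\approx g(n)$ if $f(n)/g(n)\to1$, and $f(n)\gtrsim g(n)$ if $\liminf f(n)/g(n)\ge1$. Constants in $\cO(\cdot)$ may depend on $q$ and on a fixed offset $z$, and on nothing else.

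\begin{definition}
A code $\cC\subseteq\Sigma_q^n$ is an \textbf{MU code} if no vector of length between $1$ and $n-1$ is both a prefix of a codeword and a suffix of a codeword.
\end{definition}

\begin{definition}
A vector is \textbf{$k$-run length limited} (\textbf{$k$-RLL}) if it has no $k$ consecutive zeros. The number of $k$-RLL vectors in $\Sigma_q^m$ is denoted by $a_q(m,k)$, with $a_q(0,k)=1$.
\end{definition}

The following MU codes are due to Gilbert~\cite{G60} and Levenshtein~\cite{L64}, and were found again by Chee et al.~\cite{C13}.

\begin{construction}\label{const:mu}
For $1\le k\le n-2$, the code $\cC_1(n,q,k)$ consists of the vectors $0^k\,b\,\mathbf{u}\,c$, where $b,c$ are nonzero symbols and $\mathbf{u}\in\Sigma_q^{n-k-2}$ is $k$-RLL.
\end{construction}

Thus
\begin{equation}\label{eq:size}
|\cC_1(n,q,k)|=(q-1)^2a_q(n-k-2,k),
\end{equation}
and for $n\ge3$ we study
$$\cC_1(n,q)=\max_{1\le k\le n-2}|\cC_1(n,q,k)|.$$
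The value $k=n-1$ is also allowed in~\cite{LY}. It gives only the $q-1$ vectors $0^{n-1}b$, so it does not change the maximum.

The bounds available before~\cite{LY}, from~\cite{C13,G60,L64}, were
\begin{equation}\label{eq:lb1}
\cC_1(n,q)\gtrsim q^{-\frac{q}{q-1}}\ln q\cdot\frac{q^n}{n}
\end{equation}
and, along the lengths $n=(q^i-1)/(q-1)$,
\begin{equation}\label{eq:lb2}
\cC_1(n,q)\gtrsim\frac{q-1}{eq}\cdot\frac{q^n}{n}.
\end{equation}
Blackburn~\cite{B15} gave an elementary proof of a lower bound with a smaller constant. Recently he showed that the constant in~\eqref{eq:lb2} cannot be exceeded by any family of MU codes~\cite{B26}.

Estimating $a_q(m,k)$ is de Moivre's problem on the longest run in coin tossing, and its asymptotic solution is classical. It can be obtained from the dominant root of a characteristic polynomial~\cite{C13}, \cite[Sec.~XIII.7]{F68}, from maxima of geometric random variables~\cite{GSW86}, by inclusion--exclusion~\cite{HK14}, or by Stein's method~\cite{AGG89,P96}. Explicit bounds also appear in reliability theory~\cite{M00}.

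Two of the earlier arguments are close to ours. First, the recurrence~\eqref{eq:rec} below is classical~\cite{U37}, and it is known to yield the upper bound in
\begin{equation}\label{eq:known}
\Big(1-\frac1{q^k}\Big)^{m-k+1}\le\frac{a_q(m,k)}{q^m}\le\Big(1-\frac{q-1}{q^{k+1}}\Big)^{m-k+1}
\end{equation}
for $m\ge k$; see~\cite[Lemma~2]{KLY15}. Our upper bound repeats that derivation. The lower bound in~\eqref{eq:known} comes from a correlation inequality and has a different rate, so it loses a constant factor when $q^k$ is of order $n$. Second, Pek\"oz~\cite{P96} used Stein's method to approximate the waiting time for a run by a geometric law, with an error of order $kq^{-k}$. Lemma~\ref{lem:main} is an estimate of this kind, and its proof can be viewed as a direct form of the recursion behind that method. We therefore claim a simpler derivation, not a new approximation for runs. None of the results just reviewed is assumed in the proofs.

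\section{Run Length Limited Constraint}\label{sec:RLL}
Read a uniformly random vector from left to right. The probability that a nonzero symbol followed by $0^k$ occupies a given window is
$$\lambda_k=\frac{q-1}{q^{k+1}},$$
so we expect each new symbol to multiply the fraction of $k$-RLL vectors by about $1-\lambda_k$. We will see that this fraction decays at least that fast, while the fraction plus $kq^{-k}$ decays at most that fast.

\begin{lemma}\label{lem:main}
For all integers $m\ge k\ge1$,
$$(1-\lambda_k)^{m-k}-kq^{-k}\le\frac{a_q(m,k)}{q^m}\le(1-\lambda_k)^{m-k}.$$
\end{lemma}

\begin{IEEEproof}
Write $p_m=a_q(m,k)/q^m$, $\lambda=\lambda_k$, and $\epsilon=kq^{-k}$. A vector of length $m+1$ violates the constraint for the first time at its last symbol exactly when it has the form $\mathbf{u}\,b\,0^k$, where $b\ne0$ and $\mathbf{u}$ is $k$-RLL of length $m-k$. Hence
\begin{equation}\label{eq:rec}
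p_{m+1}=p_m-\lambda p_{m-k}.
\end{equation}
The difference $p_{m-k}-p_m$ is the probability that the first run $0^k$ ends at one of the $k$ positions $m-k+1,\ldots,m$. Each position has probability at most $q^{-k}$, so
\begin{equation}\label{eq:window}
p_m\le p_{m-k}\le p_m+\epsilon.
\end{equation}
Substituting the two sides of~\eqref{eq:window} into~\eqref{eq:rec} gives
\begin{align*}
p_{m+1}&\le(1-\lambda)\,p_m,\\
p_{m+1}+\epsilon&\ge(1-\lambda)(p_m+\epsilon).
\end{align*}
For $m=k$, \eqref{eq:window} reads $p_k\le1\le p_k+\epsilon$. By induction, $p_m\le(1-\lambda)^{m-k}\le p_m+\epsilon$ for all $m\ge k$.
\end{IEEEproof}

The upper bound remains true for $0\le m<k$, since its right-hand side then exceeds $1$.

From now on we set
$$K=\lceil\log_qn\rceil,\qquad\Delta_n=\log_qn-K,\qquad x_k=n\lambda_k,$$
so that $-1<\Delta_n\le0$ and
\begin{equation}\label{eq:x}
x_{K+z}=(q-1)q^{\Delta_n-z-1}.
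\end{equation}
The case $m=n$ of the next theorem gives~\cite[Th.~III.7]{LY}, and the case $m=n-k-2$ is the one needed in~\eqref{eq:size}.

\begin{theorem}\label{th:rll}
Fix $z\in\mathbb{Z}$ and let $k=K+z$. As $n\to\infty$, uniformly over $n-k-2\le m\le n$,
$$a_q(m,k)=\frac{q^m}{e^{(q-1)q^{\Delta_n-z-1}}}\Big(1+\cO\Big(\frac{\log n}{n}\Big)\Big).$$
\end{theorem}

\begin{IEEEproof}
Here $\lambda_k\le q^{-k}=\cO(1/n)$ and $m-k=n-\cO(\log n)$. Thus $kq^{-k}=\cO((\log n)/n)$, and from $\ln(1-\lambda_k)=-\lambda_k+\cO(n^{-2})$ we get
$$(m-k)\ln(1-\lambda_k)=-x_k+\cO((\log n)/n).$$
Since $x_k$ is bounded, both bounds of Lemma~\ref{lem:main} are $e^{-x_k}(1+\cO((\log n)/n))$. It remains to substitute~\eqref{eq:x}.
\end{IEEEproof}

\section{Mutually Uncorrelated Codes}\label{sec:MU}
The trade-off in the choice of $k$ is described by the function
$$\varphi(x)=xe^{-x},$$
evaluated at $x_k$. The factor $x$ accounts for the prefix and the factor $e^{-x}$ for the constraint. This function increases on $[0,1]$ and decreases on $[1,\infty)$, and its maximum is $1/e$. We can now prove the theorem of Levy and Yaakobi.

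\begin{theorem}\label{th:main}
Let
$$F(\Delta)=\max_{z\in\{-2,-1,0\}}\big\{\Delta-z-\log_q(e)(q-1)q^{\Delta-z-1}\big\}.$$
Then
$$\cC_1(n,q)\approx\frac{q^n}{n}\Big(\frac{q-1}{q}\Big)^2q^{F(\Delta_n)}\le\frac{q^n}{n}\cdot\frac{q-1}{eq},$$
where the approximation has relative error $\cO((\log n)/n)$. The inequality is asymptotically tight along every sequence of lengths with $\Delta_n\to-\log_q(q-1)$.
\end{theorem}

\begin{IEEEproof}
By~\eqref{eq:size}, $|\cC_1(n,q,k)|=\frac{q-1}{q}\cdot\frac{q^n}{n}\cdot r_k$, where
$$r_k=x_k\cdot\frac{a_q(n-k-2,k)}{q^{n-k-2}}.$$
We compare $\max_kr_k$ with $M_n=\max_{k\in\mathbb{Z}}\varphi(x_k)$. The sequence $x_k$ is decreasing, and $x_K<1<x_{K-2}$ by~\eqref{eq:x}. Hence $M_n$ is attained at $k=K+z$ for some $z\in\{-2,-1,0\}$, and substituting~\eqref{eq:x} gives
\begin{equation}\label{eq:M}
\frac{q-1}{q}\,q^{F(\Delta_n)}=M_n\le\frac1e.
\end{equation}
If $\Delta_n\to-\log_q(q-1)$, then $x_{K-1}\to1$ and so $M_n\to1/e$. This proves the inequality and its tightness. Since $M_n\ge\varphi(x_K)\ge\varphi(q^{-2})>0$, it is left to show that
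$$\max_{1\le k\le n-2}r_k=M_n+\cO((\log n)/n).$$

\proofpart{1}{Upper Bound}
Let $1\le k\le n-2$ be arbitrary, and put $x=x_k$ and $t=2(k+1)\lambda_k$. The upper bound of Lemma~\ref{lem:main} gives
$$r_k\le x\,e^{-\lambda_k(n-2k-2)}=\varphi(x)\,e^t.$$
(If $n-2k-2<0$, this holds because $r_k\le x$.) From $(q-1)/q^2\le1/4$ we have $\lambda_k\le2^{-k-1}$. Therefore $t\le1$, so that $e^t\le1+2t$, and also $k+1\le\log(n/x)\le\log n+1/x$. Consequently,
\begin{align*}
r_k&\le\varphi(x)+\frac{4(k+1)}{n}\,x^2e^{-x}\\
&\le M_n+\frac4n\big(x^2e^{-x}\log n+xe^{-x}\big)\\
&\le M_n+\frac{4(\log n+1)}{n},
\end{align*}
as $x^2e^{-x}$ and $xe^{-x}$ are less than $1$ for all $x>0$.

\proofpart{2}{Lower Bound}
For large $n$, the three values $k=K-2,K-1,K$ lie between $1$ and $n-2$. For each of them, Theorem~\ref{th:rll} with $m=n-k-2$ gives $r_k=\varphi(x_k)+\cO((\log n)/n)$, and one of them satisfies $\varphi(x_k)=M_n$.
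\end{IEEEproof}

The analysis in~\cite{LY} goes on to identify the best offset $z$, treating $q=2$ and $q>2$ separately, and to show that~\eqref{eq:lb1} and~\eqref{eq:lb2} are tight. These facts follow, for all $q$ at once, from the ratio of two consecutive values of $\varphi(x_k)$.

\begin{corollary}\label{cor:best}
Let $k^*=\big\lceil\log_q\frac{(q-1)^2n}{q^2\ln q}\big\rceil$. Then $|\cC_1(n,q,k^*)|\approx\cC_1(n,q)$. Moreover,
\begin{align*}
\liminf_{n\to\infty}\frac{\cC_1(n,q)}{q^n/n}&=q^{-\frac{q}{q-1}}\ln q,\\
\limsup_{n\to\infty}\frac{\cC_1(n,q)}{q^n/n}&=\frac{q-1}{eq},
\end{align*}
and the upper limit is reached along $n=(q^i-1)/(q-1)$.
\end{corollary}

\begin{IEEEproof}
Put $\xi=\frac{q\ln q}{q-1}$. The ratio
$$\frac{\varphi(x_{k+1})}{\varphi(x_k)}=\frac1q\,e^{(q-1)x_k/q}$$
exceeds $1$ exactly when $x_k>\xi$, that is, when $k<k^*$. Hence $M_n=\varphi(x_{k^*})$. As $k^*-K$ is bounded, Theorems~\ref{th:rll} and~\ref{th:main} give the first claim.

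By~\eqref{eq:M}, $\cC_1(n,q)/(q^n/n)\approx\frac{q-1}{q}M_n$. We have $\xi/q<x_{k^*}\le\xi$ and $\varphi(\xi/q)=\varphi(\xi)$, so
$$M_n\ge\varphi(\xi)=\frac{q}{q-1}\cdot q^{-\frac{q}{q-1}}\ln q.$$
For $n=\lfloor\xi/\lambda_i\rfloor$ with $i$ large, $k^*=i$ and $x_i\to\xi$, so $M_n\to\varphi(\xi)$. Finally, $M_n\le1/e$ always, and for $n=(q^i-1)/(q-1)$ we have $x_{i-1}=1-q^{-i}$, so $M_n\to1/e$.
\end{IEEEproof}

\begin{remark}
With $\delta_0=\log_q\frac{q\ln q}{(q-1)^2}$, the offset $k^*-K$ equals $\lceil\Delta_n-\delta_0\rceil-1$. For $q=2$ it passes from $-2$ to $-1$ at $\Delta_n=\log(\ln2)$, and for $q>2$ it passes from $-1$ to $0$ at $\Delta_n=\delta_0$. This is the piecewise description of $F$ given in~\cite{LY}.
\end{remark}

\section{Conclusion}\label{sec:conc}
We obtained the asymptotic cardinality of Construction~\ref{const:mu} from the recurrence~\eqref{eq:rec}, the union bound~\eqref{eq:window}, and the shape of $xe^{-x}$. Lemma~\ref{lem:main} replaces the two concatenation arguments of~\cite{LY}, the capacity estimate, and the passage from capacity back to finite lengths. Since it applies at every length, $n$ and $n-k-2$ are treated together. Since its upper bound holds for every $k$, there is no preliminary reduction to $k=\log_qn+\cO(1)$. The encoders and the error-correcting and balanced codes of~\cite{LY} are separate results, which we have not revisited.

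\end{document}
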